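\documentclass{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\bL}{\mathbf L}
\newcommand{\bB}{\mathbf B}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Fredholm Criterion for Nonlocal Elliptic Problems with Infinite Orbits of Conjugation Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
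\maketitle

\begin{abstract}
We study elliptic equations of order $2m$ in a bounded domain $Q\subset\R^n$ with edges. The boundary conditions involve the solution on the faces and on their diffeomorphic images inside $Q$. The diffeomorphisms may move the edges with infinite orbits, and no normal form is assumed. If their action on the edges is amenable, then the problem is Fredholm in a weighted space if and only if the model operators in dihedral angles attached to the orbits are uniformly invertible. This holds for every weight for which the operator of the problem is bounded. For free actions, uniformity is automatic, and for $n=3$ so is amenability. An example shows that amenability cannot be omitted for $n\ge6$.
\end{abstract}

\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}

Let $Q\subset\R^n$, $n\ge3$, be a bounded domain whose boundary is divided into smooth faces $\Gamma_i$ by an $(n-2)$-dimensional manifold $\K$, the set of \emph{conjugation points}. This paper deals with elliptic equations in $Q$ whose boundary conditions involve the solution both on $\Gamma_i$ and on the images $\omega_{is}(\Gamma_i)\subset Q$. If the diffeomorphisms $\omega_{is}$ carry conjugation points to conjugation points, then the behavior of a solution near $g\in\K$ is coupled with its behavior near the whole orbit of $g$.

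Gurevich and Skubachevskii \cite[Theorem 5.1]{GS} proved that such a problem is Fredholm in the Kondrat'ev space $H_a^{l+2m}(Q)$ if certain model operators are invertible. They assume the following.
\begin{itemize}
\item All orbits are finite.
\item In suitable coordinates near an orbit, each $\omega_{is}$ is a rotation and a homothety across $\K$ and the identity along $\K$.
\item The images of $\K$ form disjoint manifolds, and $a>l+2m-1$ if one of them lies in $Q$.
\end{itemize}
Gurevich \cite{Gur} admits nonlinear transformations whose linear parts have this form, again with finite orbits. Both theorems give sufficient conditions.

We attach to each $g\in\K$ a system $\cL_g$ in dihedral angles, with one angle for each point of the orbit, and prove the following.
\begin{enumerate}
\item If the problem is Fredholm, then all $\cL_g$ are invertible and their inverses are uniformly bounded. Nothing is assumed about the orbits (Theorem~\ref{tNec}).
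\item The converse holds if the transformations act amenably on $\K$, for instance if they generate finite, abelian, or solvable groups. It suffices to test a dense set of points $g$ (Theorem~\ref{tMain}).
\item If the action is also free, uniformity is automatic (Theorem~\ref{tFree}). This recovers the theorem of \cite{GS} and adds a converse. For free actions and $n=3$, finiteness of the orbits can simply be deleted (Corollary~\ref{c3}).
\item Without amenability the converse is false for every $n\ge6$, even for the Laplace operator and a free isometric action (Theorem~\ref{tCounter}).
\end{enumerate}
Assertions 1--3 hold for every $a$ for which the operator of the problem is bounded. When an edge is carried into $Q$, we find the exact threshold for $a$ and show that Fredholm solvability fails below it (Proposition~\ref{pRange}).

We keep two geometric assumptions of \cite{GS}: an edge is mapped either onto an edge or off $\K$, and in the first case the image of the face is not tangent to $\partial Q$. We offer no substitute criterion for nonamenable actions, and we do not treat problems with a parameter.

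Sections~\ref{s1}--\ref{s3} contain the setting, the analysis away from the edges, and perturbation estimates in dihedral angles. Necessity is proved in Sec.~\ref{s4}. In Sec.~\ref{s5} we obtain an a priori estimate and a right regularizer. Free actions are considered in Sec.~\ref{s6}, and examples in Sec.~\ref{s7}.

Problems of this type go back to Bitsadze and Samarskii \cite{BS}. Their theory in the weighted spaces of \cite{Kondr} was founded by Skubachevskii \cite{Sk86}, who also found necessary conditions for the Fredholm property in plane domains \cite{Sk08}. Infinite orbits have been studied by $C^*$-algebra methods in other geometric situations: for shifts of the boundary onto itself \cite{Ant}, for manifolds with isolated singularities \cite{SS}, and for group actions that do not preserve the domain \cite{BNSS,ESS}. In \cite{ESS}, any two images of the boundary coincide or are disjoint, so conjugation points do not arise.

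Several ideas below are borrowed. The splitting of the nonlocal terms and the treatment of those supported away from $\K$ follow \cite{GS}. That interior regularity compensates for nonlinearity of the transformations was observed in \cite{Gur}. Rescaling is used as in the method of limit operators \cite{RRS}. Our partition of unity adapts Roe's proof of property~A for warped cones \cite{Roe}, and Sec.~\ref{s6} uses the argument of Lindner and Seidel \cite{LS}. The counterexample is a differential analog of the ghost operators in \cite{SW,DN}.

\section{Setting of the Problem}\label{s1}

\subsection{}
Let $\partial Q$ be the disjoint union of a compact $(n-2)$-dimensional $C^\infty$ manifold $\K$ without boundary and finitely many connected $C^\infty$ hypersurfaces $\Gamma_i$, with $Q$ on one side of each. The components $\K_\nu$ of $\K$ are called \emph{edges}. We assume that, near each point of $\K$, a diffeomorphism takes $Q$ to a dihedral angle of opening in $(0,2\pi)$ and $\K$ to its edge. The opening $\pi$ is allowed.

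For $h\in\K$, let $\Theta_h\subset\R^n$ be the open dihedral angle tangent to $Q$ at $h$, and let $\mathcal P_h=T_h\K$ be its edge. Let $\Gamma_{ih}$ be the union of those open sides of $\Theta_h$ that correspond to $\Gamma_i$. Put $\rho=\dist(\cdot,\K)$ and $\rho_h=\dist(\cdot,\mathcal P_h)$.

Consider the problem
\begin{equation}\label{problem}
Au=f_0\ \text{ in }Q,\qquad
\sum_{s=0}^{S_i}(B_{i\mu s}u)\circ\omega_{is}=f_{i\mu}\ \text{ on }\Gamma_i,\quad \mu=1,\dots,m.
\end{equation}
Here $A$ and $B_{i\mu s}$ are differential operators with complex $C^\infty(\R^n)$ coefficients, of orders $2m$ and at most $m_{i\mu}\le2m-1$. We have $\omega_{i0}=\mathrm{id}$. For $s\ge1$, $\omega_{is}$ is a $C^\infty$ diffeomorphism of a neighborhood of $\overline{\Gamma_i}$ onto its image, and $\omega_{is}(\Gamma_i)\subset Q$. By $A_h$ and $B_{i\mu s,h}$ we denote the parts of orders $2m$ and $m_{i\mu}$ with coefficients frozen at $h$.

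\begin{condition}\label{c1}
The operator $A$ is properly elliptic in $\overline Q$, and $\{B_{i\mu0}\}_{\mu=1}^m$ satisfies the Lopatinskii condition on $\Gamma_i$.
\end{condition}

\begin{condition}[nontangential approach]\label{c2}
If $s\ge1$ and $\K_\nu\subset\overline{\Gamma_i}$, then either $\omega_{is}(\K_\nu)\cap\K=\varnothing$, or $\omega_{is}(\K_\nu)$ is an edge and
\[
d\omega_{is}(h)\,\Gamma_{ih}\subset\Theta_{\omega_{is}(h)},\qquad h\in\K_\nu .
\]
\end{condition}

Let $\mathcal E$ be the set of triples $e=(i,s,\nu)$ for which the second alternative holds. Put $\sigma_e=\omega_{is}|_{\K_\nu}$, and write $e\in\mathcal E(h)$ if $h\in\K_\nu$. Let $G$ consist of the identity maps of the edges and all compositions of the maps $\sigma_e^{\pm1}$. The elements of $G$ that map $\K_\nu$ onto itself form a group $G_\nu$. The \emph{orbit} of $g\in\K$ is the finite or countable set
\[
\mathcal O(g)=\{\gamma g:\ \gamma\in G\text{ is defined at }g\}.
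\]

\begin{condition}[amenability]\label{c3am}
For every $\eps>0$ there are a finite set $F\subset G$ and probability measures $\lambda_z$ on $F$, continuous in $z\in\K$, such that $\lambda_z$ is concentrated on maps whose range contains $z$ and
\begin{equation}\label{amen}
\sum_\gamma|\lambda_{\sigma_ez}(\sigma_e\gamma)-\lambda_z(\gamma)|\le\eps,\qquad e\in\mathcal E(z).
\end{equation}
The sum is over all $\gamma\in G$ whose range contains $z$.
\end{condition}

This is the usual notion of an amenable action. It holds if all the groups $G_\nu$ are amenable. Indeed, in each class of edges linked by $G$, fix an edge $\K_0$ and maps $\tau_\nu:\K_0\to\K_\nu$ from $G$. Choose a F\o lner set $F_0\subset G_0$ for the finitely many elements $\tau_{\nu'}^{-1}\sigma_e\tau_\nu$, and let $\lambda_z$ be uniform on $\tau_\nu F_0$ for $z\in\K_\nu$.

\subsection{}
For an open set $W\subset Q$, put
\[
\|u\|_{H_a^j(W)}^2=\sum_{p=0}^j\int_W\rho^{2(a-j+p)}|\nabla^pu|^2\,dx .
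\]
The space $H_a^j(Q)$ consists of all functions with finite norm, and $C_0^\infty(\overline Q\setminus\K)$ is dense in it. The space $H_a^{j-1/2}(\Gamma_i)$ consists of the traces of these functions and carries the quotient norm. Spaces in $\Theta_h$ are defined in the same way with the weight $\rho_h$.

Fix $a\in\R$ and an integer $l\ge0$. Put $k=l+2m$, $k_{i\mu}=k-m_{i\mu}$, and
\[
X=H_a^k(Q),\qquad Y=H_a^l(Q)\times\prod_{i,\mu}H_a^{k_{i\mu}-1/2}(\Gamma_i).
\]
Elements of $Y$ are written $f=(f^0,f')$, where $f'$ is the collection of boundary components. The constants $C,c>0$ never depend on the functions being estimated, on points of $\K$, or on the parameters $t,R,\delta,\eps$ introduced below.

For a smooth function $\Phi=(\phi_\iota)$ on $\overline Q\setminus\K$ with values in $\ell_2$, put
\[
|\Phi|_0=\sup\|\Phi\|_{\ell_2},\qquad
|\Phi|_1=\max_{1\le|\beta|\le k}\sup\rho^{|\beta|}\|D^\beta\Phi\|_{\ell_2}.
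\]

\begin{lemma}\label{lMult}
Let $Z$ be $H_a^j(Q)$ or $H_a^{j-1/2}(\Gamma_i)$, $j\le k$. The operators $u\mapsto(\phi_\iota u)$ and $(w_\iota)\mapsto\sum\phi_\iota w_\iota$ between $Z$ and $\ell_2(Z)$ have norms at most $C(|\Phi|_0+|\Phi|_1)$.

If $\phi_\iota$ is replaced by its commutator with $A$ or $B_{i\mu s}$, then the resulting operators from $H_a^k$ to $H_a^l$ or $H_a^{k_{i\mu}}$, respectively, have norms at most $C|\Phi|_1$. The same is true in $\Theta_h$.
\end{lemma}
\begin{proof}
In $Q$, use Leibniz' formula and the Schwarz inequality in $\ell_2$ at each point. For traces, apply the result to extensions of minimal norm.
\end{proof}

In particular, the trace of $w$ on $\Gamma_i$ is estimated by the norm of $w$ on the set $\{x\in Q:\dist(x,\Gamma_i)<c\rho(x)\}$. To see this, multiply $w$ by a cut-off function of this set.

Let $\bL$ be the operator of problem \eqref{problem}, and let $\bL^0u=\{Au,B_{i\mu0}u|_{\Gamma_i}\}$. Take smooth functions $\xi_\nu$ equal to $1$ near $\K_\nu$ and supported in small disjoint neighborhoods of the edges. For $e=(i,s,\nu)\in\mathcal E$, let $\bB^eu$ have the components
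\[
\xi_\nu\cdot(B_{i\mu s}u)\circ\omega_{is}|_{\Gamma_i},\qquad\mu=1,\dots,m,
\]
on $\Gamma_i$, and let its other components be zero. By Condition~\ref{c2}, for small $c$ the map $\omega_{is}$ takes $\{\dist(\cdot,\Gamma_i)<c\rho\}\cap\supp\xi_\nu$ into $Q$, and $\rho\circ\omega_{is}\asymp\rho$ on $\supp\xi_\nu$. Hence $\bB^e:X\to Y$ is bounded for every $a$. Put
\[
\bB^1=\sum_{e\in\mathcal E}\bB^e,\qquad \bL^1=\bL^0+\bB^1,\qquad \bB^2=\bL-\bL^1 .
\]

\begin{condition}\label{c4}
The operator $\bL$ (equivalently, $\bB^2$) is bounded from $X$ to $Y$.
\end{condition}

\subsection{}
Define $X_h$ and $Y_h$ like $X$ and $Y$, with $\Theta_h,\Gamma_{ih}$ in place of $Q,\Gamma_i$. Put $\mathcal D_hv=\{A_hv,B_{i\mu0,h}v|_{\Gamma_{ih}}\}$. For $e=(i,s,\nu)\in\mathcal E(h)$, let $\mathcal B_h^e:X_{\sigma_eh}\to Y_h$ have the nonzero components
\[
(B_{i\mu s,\sigma_eh}v)\circ d\omega_{is}(h)|_{\Gamma_{ih}} .
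\]
Let $\mathcal X_g$ and $\mathcal Y_g$ be the Hilbert sums of the spaces $X_h$ and $Y_h$ over $h\in\mathcal O(g)$. The \emph{model operator} $\cL_g:\mathcal X_g\to\mathcal Y_g$ is given by
\begin{equation}\label{model}
(\cL_gv)_h=\mathcal D_hv_h+\sum_{e\in\mathcal E(h)}\mathcal B_h^ev_{\sigma_eh},\qquad h\in\mathcal O(g).
\end{equation}
It depends only on the orbit. Since the maps $\sigma_e$ are injective and $\K$ is compact, it is bounded uniformly in $g$. We write $\mathcal Av=(A_hv_h)$ for the interior part of $\cL_gv$. Under the assumptions of \cite{GS}, a linear change of variables turns \eqref{model} into the operator (1.11) of that paper.

\section{Nonlocal Terms Away from the Edges}\label{s2}

\subsection{}
In this subsection, Conditions \ref{c1}, \ref{c2}, and \ref{c4} are assumed. We write $S\equiv T$ if $S-T$ is compact.

We use the classical local regularizers of elliptic problems \cite[Sec.~20.1]{Hor} in the following form. For each $\eta\in C_0^\infty(\overline Q\setminus\K)$ there are a function $\eta'$ of the same class and a bounded operator $P_\eta=\eta'P_\eta\eta':Y\to X$ such that
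\[
\bL^0P_\eta\equiv\eta,\qquad P_\eta\bL^0\equiv\eta .
\]
If $\eta\in C_0^\infty(Q)$, then also $\eta\equiv P^0_\eta\eta'A$, where $P_\eta^0$ is bounded and $\eta'\in C_0^\infty(Q)$.

Call a bounded operator $T$ defined on $X$ \emph{interior} if $T=T\eta$ for some $\eta\in C_0^\infty(Q)$. For a bounded operator $W$ with values in $X$, the last relation gives
\begin{equation}\label{int}
T\text{ is interior and }AW\equiv0\quad\Longrightarrow\quad TW\equiv0 .
\end{equation}
Each $\omega_{is}$, $s\ge1$, maps compact subsets of $\Gamma_i$ to compact subsets of $Q$. Therefore $\eta\bB^1$, $\bB^1\eta$, and $\eta\bB^2$ are interior for all $\eta\in C_0^\infty(\overline Q\setminus\K)$. By Condition~\ref{c2}, $\bB^2=\bB^2\eta_0$ for some $\eta_0$ of this class.

\begin{lemma}\label{lAway}
Let $\eta\in C_0^\infty(\overline Q\setminus\K)$.
\begin{enumerate}
\item There is a bounded operator $P$ such that $\bL^1P\equiv\eta$.
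\item If $\mathbf M=\bL^1$ or $\mathbf M=\bL$, then $\eta\equiv P'\eta_1\mathbf M$ for some bounded $P'$ and some $\eta_1\in C_0^\infty(\overline Q\setminus\K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. All elements $\bB^1P_\eta f$ are supported in one compact subset of $\bigcup\Gamma_i$. Let $\eta_2\in C_0^\infty(\overline Q\setminus\K)$ equal $1$ near this subset, and put $P=P_\eta-P_{\eta_2}\bB^1P_\eta$. Then
\[
\bL^1P\equiv\eta-\bB^1\eta_2'\,P_{\eta_2}\bB^1P_\eta .
\]
The last term is compact by \eqref{int}, because $AP_{\eta_2}\bB^1\equiv0$.

2. We have $\eta\equiv P_\eta\eta'\mathbf M-P_\eta\eta'(\mathbf M-\bL^0)$. The last operator is interior. Modulo compact operators it therefore factors through $\eta''A$ with $\eta''\in C_0^\infty(Q)$, and $A$ is the first component of $\mathbf M$.
\end{proof}

\begin{lemma}\label{lFar}
If $\bL^1$ is Fredholm, then so is $\bL$, and $\ind\bL=\ind\bL^1$.
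\end{lemma}
\begin{proof}
Let $\mathbf R$ be a two-sided regularizer of $\bL^1$, and put $W=\mathbf R\bB^2$. Then $\bL\equiv\bL^1(I+W)$ and $AW\equiv0$. The commutator $[\bL^0,\eta_0]$ is compact, and $[\bB^1,\eta_0]$ is interior. By \eqref{int},
\[
\bL^1\eta_0W\equiv\eta_0\bL^1W\equiv\eta_0\bB^2,
\]
so $\eta_0W\equiv\mathbf R\eta_0\bB^2$. Using \eqref{int} again, we get
\[
W^3=\mathbf R\bB^2(\eta_0W)W\equiv\mathbf R\bB^2\mathbf R\,(\eta_0\bB^2)W\equiv0 .
\]
Thus $I+tW$ is Fredholm for all $t$, and its index is zero.
\end{proof}

\subsection{}
We now describe the weights allowed by Condition~\ref{c4}.

\begin{proposition}\label{pRange}
Let Conditions \ref{c1} and \ref{c2} hold.
\begin{enumerate}
\item Suppose that $a>k_{i\mu}-1$ whenever some $\omega_{is}$ maps an edge in $\overline{\Gamma_i}$ off $\K$ and $B_{i\mu s}$ does not vanish identically near the image of this edge. Then Condition~\ref{c4} holds.
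\item Let $g\in\overline{\Gamma_i}\cap\K$, and let $\omega_{is}(g)\in Q\cup\K$ for all $s$. Suppose that the point $p=\omega_{is_0}(g)$ lies in $Q$ and differs from $\omega_{is}(g)$ for $s\ne s_0$, and that $B_{i\mu s_0,p}\ne0$. If $a\le k_{i\mu}-1$, then $\bL X\not\subset Y$, and $Y\cap\bL X$ has infinite codimension in $Y$.
\end{enumerate}
\end{proposition}
\begin{proof}
1. The $(i,\mu)$ component of $\bB^2u$ is the trace of a function whose $W^{k_{i\mu}}(Q)$ norm is at most $C\|\eta_0u\|_{W^k(Q)}$. Either this component vanishes near $\K$, or $a>k_{i\mu}-1$. In the latter case $W^{k_{i\mu}}(Q)\subset H_a^{k_{i\mu}}(Q)$ by Hardy's inequality.

2. Choose a real linear function $\ell$ that is nonconstant on $T_p\omega_{is_0}(\K)$ and satisfies $B_{i\mu s_0,p}(\nabla\ell)\ne0$. Let $\chi\in C_0^\infty(Q)$ equal $1$ near $p$ and vanish near the other points $\omega_{is}(g)$. Let $w$ be a nontrivial linear combination of the functions $\chi|\ell-b|^{k+1/2}$, with real numbers $b$ close to $\ell(p)$. The function $B_{i\mu s_0}w$ is continuous. Its restriction to $\omega_{is_0}(\K)$ is not smooth, since one of its summands vanishes there to the exact order $k_{i\mu}+1/2$ at a point where the others are smooth.

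Suppose that $u\in X$, $u-w\in C^\infty(Q)$, and $\bL u\in Y$. In a fixed neighborhood of $g$, the $(i,\mu)$ component of $\bB^2u$ is $(B_{i\mu s_0}w)\circ\omega_{is_0}$ plus a function smooth up to $\K$. This component belongs to $H_a^{k_{i\mu}-1/2}(\Gamma_i)$, so it is square integrable with the weight $\rho^{2(a-k_{i\mu})+1}$. The exponent is at most $-1$. Hence the component vanishes on $\K$ near $g$, and $B_{i\mu s_0}w$ is smooth along $\omega_{is_0}(\K)$ near $p$. This is a contradiction.

Taking $u=w$ shows that $\bL w\notin Y$. By interior regularity, it also follows that $\bL u=(Aw,0)$ has no solution in $X$, for any such $w$.
\end{proof}

\section{Perturbation of Model Operators in Dihedral Angles}\label{s3}

\subsection{}
The operator $v\mapsto v\circ\Omega$ is not norm continuous in $\Omega$. We show that it is continuous up to a term controlled by $A_hv$.

Let $e=(i,s,\nu)\in\mathcal E(h)$, $h'=\sigma_eh$, $\Omega^0=d\omega_{is}(h)$, and $B^0=B_{i\mu s,h'}$. By Condition~\ref{c2}, there is a $c>0$, independent of $h$, such that $\Omega^0$ maps the set $W_h=\{\dist(\cdot,\Gamma_{ih})<c\rho_h\}$ into $\Theta_{h'}(2c)$. Here
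\[
\Theta_{h'}(c)=\{x\in\Theta_{h'}:\ \dist(x,\partial\Theta_{h'})>c\rho_{h'}(x)\}.
\]

\begin{lemma}\label{lPert}
Let $V\subset\R^n$ be open and convex, and let $W\subset V\cap W_h$ be open. Let a smooth map $\Omega:V\to\R^n$ and an operator $B=B^0+\sum_{|\alpha|\le m_{i\mu}}b_\alpha D^\alpha$ satisfy, for $|\beta|\le k$,
\begin{gather*}
|d\Omega-\Omega^0|\le\delta\ \text{ in }V,\qquad
|D^\beta(\Omega-\Omega^0)|\le\delta\rho_h^{1-|\beta|}\ \text{ in }W,\\
|D^\beta b_\alpha|\le\delta\rho_{h'}^{|\alpha|-m_{i\mu}-|\beta|}\ \text{ in }\Omega(W).
\end{gather*}
If $\delta\le\delta_0$, then, for all $v\in X_{h'}$,
\[
\|(Bv)\circ\Omega-(B^0v)\circ\Omega^0\|_{H_a^{k_{i\mu}}(W)}
\le C\big(\delta\|v\|_{X_{h'}}+\|A_{h'}v\|_{H_a^l(\Theta_{h'})}\big).
\]
The constants $\delta_0,C>0$ do not depend on $h$, $V$, and $W$.
\end{lemma}
\begin{proof}
1. We first write $v=v'+v''$ in $\Theta_{h'}(c)$, with
\begin{equation}\label{split}
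\|v'\|_{H_a^k}\le C\|A_{h'}v\|_{H_a^l},\qquad \|v''\|_{H_{a+1}^{k+1}}\le C\|v\|_{H_a^k}.
\end{equation}
Cover $\Theta_{h'}(c)$ by balls of radius comparable to $\rho_{h'}$ whose doubles lie in $\Theta_{h'}$ and have bounded overlap. Rescale one such ball to unit size. Let $\zeta$ equal $1$ on it and be supported in its double. Let $E$ be the Fourier multiplier $(1-\chi(\xi))/A_{h'}(\xi)$, where $\chi\in C_0^\infty(\R^n)$ equals $1$ near $0$. Then
\[
\zeta v=E\zeta A_{h'}v+\big(E[A_{h'},\zeta]v+\chi(D)\zeta v\big).
\]
The $W^k$ norm of the first term is estimated by the $W^l$ norm of $A_{h'}v$ on the double ball. The $W^{k+1}$ norm of the second is estimated by the $W^k$ norm of $v$ there. Scaling back and summing with a partition of unity, we obtain \eqref{split}.

2. Put $\Omega_\tau=\Omega^0+\tau(\Omega-\Omega^0)$, $0\le\tau\le1$. For small $\delta_0$, these maps are uniformly bi-Lipschitz on $V$ and take $W$ into $\Theta_{h'}(c)$. In $W$ they satisfy $\rho_{h'}\circ\Omega_\tau\asymp\rho_h$ and $|D^\beta\Omega_\tau|\le C\rho_h^{1-|\beta|}$ for $1\le|\beta|\le k$. So composition with $\Omega_\tau$ is uniformly bounded in the weighted norms.

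Thus $(B-B^0)v$ contributes at most $C\delta\|v\|$, and $B^0v'$ contributes at most $C\|A_{h'}v\|$. For $w=B^0v''$, we have
\[
w\circ\Omega-w\circ\Omega^0=\int_0^1\big((\nabla w)\circ\Omega_\tau\big)\cdot(\Omega-\Omega^0)\,d\tau .
\]
By \eqref{split}, the norm of $\nabla w$ in $H_{a+1}^{k_{i\mu}}$ is at most $C\|v\|$. Multiplication by $\Omega-\Omega^0$ acts from $H_{a+1}^{k_{i\mu}}(W)$ to $H_a^{k_{i\mu}}(W)$ with norm at most $C\delta$. The lemma follows.
\end{proof}

\subsection{}
By compactness of $\K$, there are charts $\kappa_h$, $h\in\K$, defined on a fixed ball about $0$, with the following properties. We have $\kappa_h(0)=h$ and $d\kappa_h(0)=I$. The chart takes $\Theta_h,\Gamma_{ih},\mathcal P_h$ locally to $Q,\Gamma_i,\K$. The derivatives of $\kappa_h^{\pm1}$ of each order are bounded uniformly in $h$. For $t>0$, put
\begin{gather*}
(U_{h,t}u)(x)=t^{a-k+n/2}u(\kappa_h(tx)),\\
(U_{h,t}f)(x)=\big\{t^{a-l+n/2}f_0(\kappa_h(tx)),\ t^{a-k_{i\mu}+n/2}f_{i\mu}(\kappa_h(tx))\big\}.
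\end{gather*}
On functions supported in a fixed small ball about $h$, these operators preserve the weighted norms up to constant factors.

For a family $v=(v_h)$, define $(\cL^tv)_h$ in the ball $|x|<c/t$ by
\begin{equation}\label{Lt}
(\cL^tv)_h=U_{h,t}\Big(\bL^0U_{h,t}^{-1}v_h+\sum_{e\in\mathcal E(h)}\bB^eU_{\sigma_eh,t}^{-1}v_{\sigma_eh}\Big).
\end{equation}
This expression has the form \eqref{model}, with variable coefficients and with $\Omega^0=d\omega_{is}(h)$ replaced by
\[
\Omega^t(x)=t^{-1}\kappa_{\sigma_eh}^{-1}\big(\omega_{is}(\kappa_h(tx))\big).
\]
On every bounded set, the coefficients and the maps $\Omega^t$ differ from those in \eqref{model} by $O(t)$ in each $C^p$ norm, uniformly in $h$.

For $R\ge1$, put $E_h^R=\{x:|x|\le R,\ \rho_h(x)\ge1/R\}$. Let $\zeta_h^R$ be a smooth function equal to $1$ on $E_h^R$, supported in $E_h^{2R}$, and such that $|\zeta_h^R|_0+|\zeta_h^R|_1\le C$.

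\begin{lemma}\label{lScale}
For any $R\ge1$ and $\delta>0$ there is a $t_0>0$ with the following property. If $t\le t_0$, $g\in\K$, and $v\in\mathcal X_g$, then the element $r=\big(\zeta_h^R(\cL^tv-\cL_gv)_h\big)\in\mathcal Y_g$ satisfies
\[
\|r^0\|\le\delta\|v\|,\qquad \|r'\|\le\delta\|v\|+C\|\mathcal Av\|,
\]
where $C$ does not depend on $R$ and $\delta$.
\end{lemma}
\begin{proof}
The local terms contribute $O(t)\|v_h\|$ for fixed $R$. To each nonlocal term, apply Lemma~\ref{lPert} with $V=\{|x|<3R\}$ and $W=W_h\cap\operatorname{int}E_h^{3R}$. Its hypotheses hold with a parameter that is $O(t)$ for fixed $R$. Take the trace by means of Lemma~\ref{lMult}, and sum the squares over $h$.
\end{proof}

\section{Necessary Conditions for the Fredholm Property}\label{s4}

\begin{theorem}\label{tNec}
Let Conditions \ref{c1}, \ref{c2}, and \ref{c4} hold. If $\bL$ is Fredholm, then $\cL_g$ is an isomorphism for each $g\in\K$, and $\sup_{g\in\K}\|\cL_g^{-1}\|<\infty$.
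\end{theorem}
\begin{proof}
Let $\mathbf R$ be a two-sided regularizer of $\bL$. The constants below may depend on $\|\mathbf R\|$ but not on $g$.

Call an element of $\mathcal X_g$ or $\mathcal Y_g$ a \emph{test vector} if it has finitely many nonzero components and these are smooth and compactly supported away from the edges. Test vectors are dense. For test vectors $v\in\mathcal X_g$ and $f\in\mathcal Y_g$, put
\[
v^{[t]}=\sum_hU_{h,t}^{-1}v_h,\qquad f^{[t]}=\sum_hU_{h,t}^{-1}f_h .
\]
For small $t$, the summands are supported in fixed disjoint balls centered at the points $h$. Lemma~\ref{lMult}, applied to cut-off functions of these balls, gives $\|v^{[t]}\|\asymp\|v\|$ and $\|f^{[t]}\|\le C\|f\|$. The supports shrink to $\K$, so $v^{[t]}$ and $f^{[t]}$ tend weakly to zero as $t\to0$.

1. For small $t$ we have $\bB^2v^{[t]}=0$, and hence $\bL v^{[t]}=(\cL^tv)^{[t]}$. Since $v$ is a test vector, $\cL^tv\to\cL_gv$ in $\mathcal Y_g$. Since $\mathbf R\bL-I$ is compact,
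\begin{equation}\label{lower}
\|v\|\le C\limsup_{t\to0}\|\bL v^{[t]}\|\le C\|\cL_gv\| .
\end{equation}
By density, the inequality $\|v\|\le C\|\cL_gv\|$ holds on $\mathcal X_g$.

2. It remains to solve $\cL_gv=f$ for a test vector $f$. Put $u_t=\mathbf Rf^{[t]}$. Then $\|u_t\|\le C\|f\|$, $u_t\to0$ weakly, and $\|\bL u_t-f^{[t]}\|\to0$. Assertion 2 of Lemma~\ref{lAway} gives $\|\eta_0u_t\|\to0$. Hence $\|\bB^2u_t\|\to0$ and
\begin{equation}\label{ut}
\|\bL^1u_t-f^{[t]}\|\to0 .
\end{equation}

Put $v_h^t=U_{h,t}u_t$. Fix $R$ and a finite subset of $\mathcal O(g)$. For small $t$, the corresponding sets $\kappa_h(tE_h^R)$ are disjoint. So the sum over this subset of the squared $H_a^k(\Theta_h\cap E_h^R)$ norms of $v_h^t$ is at most $C\|f\|^2$. A diagonal argument yields a sequence $t\to0$ and an element $v\in\mathcal X_g$ such that $v_h^t\to v_h$ weakly in $W^k$, and strongly in $W^{k-1}$, on compact parts of $\overline{\Theta_h}\setminus\mathcal P_h$.

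By \eqref{ut}, $(\cL^tv^t)_h\to f_h$ locally. Each nonlocal term of $(\cL^tv^t)_h$ is the trace of a function that is locally bounded in $W^{k_{i\mu}}(W_h)$. Since $m_{i\mu}\le k-1$, this function converges in $L_{2,\mathrm{loc}}(W_h)$ to the corresponding function for $\cL_gv$. The traces therefore converge weakly. The local terms also converge weakly, and so $\cL_gv=f$.
\end{proof}

\section{The Fredholm Property in Bounded Domains}\label{s5}

\subsection{}
The following theorem is the principal result of the paper.

\begin{theorem}\label{tMain}
Let Conditions \ref{c1}--\ref{c4} hold. The following assertions are equivalent:
\begin{enumerate}
\item the operator $\bL:X\to Y$ is Fredholm;
\item the operators $\cL_g$, $g\in\K$, are isomorphisms with uniformly bounded inverses;
\item the same is true for the points $g$ of some dense subset of $\K$.
\end{enumerate}
If they hold, then $\ind\bL=\ind\bL^1$.
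\end{theorem}

In particular, if one orbit is dense in $\K$, it suffices to invert one model operator.

By Theorem~\ref{tNec} and Lemma~\ref{lFar}, it is enough to show that assertion~3 implies the Fredholm property of $\bL^1$. Fix a countable dense set $\mathcal O\subset\K$ which is a union of orbits and on which $\|\cL_g^{-1}\|\le M$. The constants below may depend on $M$.

\subsection{}
Infinite orbits cannot be surrounded by disjoint neighborhoods. We use instead a partition of unity that varies slowly and is almost invariant under the transformations.

\begin{lemma}\label{lPart}
For every small $\eps>0$ there are a number $R$, a sequence $t_j\to0$, and real functions $\phi_{jh}\in C_0^\infty(\R^n\setminus\K)$, $h\in\mathcal O$, such that, for all sufficiently large $J$, the family $\Phi=(\phi_{jh})_{j\ge J,\,h\in\mathcal O}$ has the following properties:
\begin{enumerate}
\item it is locally finite in $\R^n\setminus\K$, and
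$\supp\phi_{jh}\subset\{|x-h|\le Rt_j,\ \rho(x)\ge t_j/R\}$;
\item $\Sigma=\sum\phi_{jh}^2\le1$, and $\Sigma=1$ near $\K$;
\item $|\Phi|_1\le C\eps$;
\item for $e=(i,s,\nu)\in\mathcal E$, the family
\[
\Delta_e=(\phi_{j,\sigma_eh}\circ\omega_{is}-\phi_{jh})_{j\ge J,\,h\in\mathcal O\cap\K_\nu}
\]
satisfies $|\Delta_e|_0+|\Delta_e|_1\le C\eps$ on $\supp\xi_\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Take $F$ and $\lambda_z$ from Condition~\ref{c3am}, with $\eps^2$ in place of $\eps$. Let $L\ge1$ be a Lipschitz constant of all the maps $\gamma^{\pm1}$, $\gamma\in F$. Put
\[
t_j=e^{-j/\eps^2},\qquad \delta_j=L\eps^{-2}e^{1/\eps^2}t_j,\qquad
\chi_j(r)=(1-|j+\eps^2\ln r|)_+ .
\]
Then $\sum_j\chi_j=1$, and $\chi_j(r)\ne0$ implies $|\ln(r/t_j)|<\eps^{-2}$.

Let $Z_j$ be a maximal $\delta_j$-separated subset of $\mathcal O$. It is finite, and every point of $\K$ is within $\delta_j$ of it. Dividing the functions $(2-|z-q|/\delta_j)_+$, $q\in Z_j$, by their sum, we get a partition of unity $\{\psi_{jq}\}$ on $\K$ such that
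\[
\sum_q|\psi_{jq}(z)-\psi_{jq}(z')|\le C|z-z'|/\delta_j .
\]
For $z\in\K$ and small $r>0$, define a probability measure on the pairs $(j,h)$ by
\begin{equation}\label{prob}
P_{z,r}(j,h)=\chi_j(r)\sum_{\gamma\in F}\lambda_z(\gamma)\sum_{q\in Z_j:\ \gamma q=h}\psi_{jq}(\gamma^{-1}z).
\end{equation}
Its total mass is $1$ because, for large $j$, a point $q$ with $\psi_{jq}(\gamma^{-1}z)\ne0$ lies on the same edge as $\gamma^{-1}z$. If $P_{z,r}(j,h)\ne0$, then
\begin{equation}\label{psupp}
|h-z|\le2L\delta_j,\qquad |\ln(r/t_j)|<\eps^{-2}.
\end{equation}

2. Fix $C_1>1$. If $|z-z'|\le C_1r$, $C_1^{-1}\le r'/r\le C_1$, and $r$ is small enough, then
\begin{equation}\label{slow}
\|P_{z,r}-P_{z',r'}\|_{\ell_1}\le C\eps^2 .
\end{equation}
Indeed, the variation of the factors $\chi_j$ contributes at most $2\eps^2\ln C_1$. That of $\lambda_z$ contributes at most $\eps^2$, by uniform continuity. That of $\psi_{jq}$ contributes at most $CLC_1r/\delta_j\le CC_1\eps^2$.

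Next, substitute $\sigma_e\gamma$ for $\gamma$ in the formula for $P_{\sigma_ez,r}(j,\sigma_eh)$. The innermost sum becomes the one in \eqref{prob}. Hence \eqref{amen} gives
\begin{equation}\label{inv}
\sum_{j,h}|P_{\sigma_ez,r}(j,\sigma_eh)-P_{z,r}(j,h)|\le\eps^2 .
\end{equation}

3. For $x$ near $\K$, let $\pi x$ be the nearest point of $\K$, and put $\Psi(x)=\sqrt{P_{\pi x,\rho(x)}}$. This is a unit vector in $\ell_2$. Let $\{\theta_p\}$ be a Whitney partition of unity in $\R^n\setminus\K$: it has bounded overlap, $\supp\theta_p\subset\{|x-x_p|<\rho(x_p)/2\}$, and $|D^\beta\theta_p|\le C\rho^{-|\beta|}$. Near $\K$, put
\[
\widetilde\Phi(x)=\sum_p\theta_p(x)\Psi(x_p).
\]
Since $|\sqrt\alpha-\sqrt\beta|^2\le|\alpha-\beta|$, estimate \eqref{slow} gives $\|\Psi(x_p)-\Psi(x)\|\le C\eps$ on $\supp\theta_p$. Since $\sum_pD^\beta\theta_p=0$ for $\beta\ne0$, we obtain $\|\widetilde\Phi-\Psi\|\le C\eps$ and $|\widetilde\Phi|_1\le C\eps$. The normalized function $\Phi=\widetilde\Phi/\|\widetilde\Phi\|$ satisfies the same estimates.

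Near $\K_\nu$, we have $|\pi\omega_{is}(x)-\sigma_e\pi x|\le C\rho(x)$ and $\rho\circ\omega_{is}\asymp\rho$. So \eqref{slow} and \eqref{inv} give $|\Delta_e|_0\le C\eps$ there. The bound for $|\Delta_e|_1$ follows by applying $|\Phi|_1\le C\eps$ to each of the two terms of $\Delta_e$.

Finally, discard the components with $j<J$. This does not increase any of these bounds. By \eqref{psupp}, the remaining components are supported as close to $\K$ as we wish and can be extended by zero. Properties 1 and 2 follow from \eqref{psupp} and the normalization.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem~\ref{tMain}]
1. Take $\Phi$ from Lemma~\ref{lPart}. We will choose $\eps$ at the end, and $J$ is large depending on $\eps$. Write $\iota=(j,h)$ and $U_\iota=U_{h,t_j}$. Define $\widetilde\bL:\ell_2(X)\to\ell_2(Y)$ by
\[
(\widetilde\bL w)_{jh}=\bL^0w_{jh}+\sum_{e\in\mathcal E(h)}\bB^ew_{j,\sigma_eh}.
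\]
We claim that
\begin{gather}
\|\widetilde\bL(\Phi u)-\Phi\bL^1u\|\le C\eps\|u\|,\label{com1}\\
\Big\|\bL^1\sum_\iota\phi_\iota w_\iota-\sum_\iota\phi_\iota(\widetilde\bL w)_\iota\Big\|\le C\eps\|w\|.\label{com2}
\end{gather}
For the local terms, this follows from Lemma~\ref{lMult} and property~3.

Let $e=(i,s,\nu)$. For large $J$, we have $\phi_{jh}\bB^e=0$ if $h\notin\K_\nu$, and $\bB^e\phi_{jh'}=0$ if $h'\notin\sigma_e\K_\nu$. For $h\in\K_\nu$, $h'=\sigma_eh$, and $y\in X$, the components of $\bB^e(\phi_{jh'}y)-\phi_{jh}\bB^ey$ are
\[
\xi_\nu\cdot([B_{i\mu s},\phi_{jh'}]y)\circ\omega_{is}
+(\phi_{jh'}\circ\omega_{is}-\phi_{jh})\,\xi_\nu\cdot(B_{i\mu s}y)\circ\omega_{is}.
\]
Take $y=u$ for \eqref{com1} and $y=w_{jh'}$ for \eqref{com2}. Lemma~\ref{lMult} and properties 3 and 4 then prove the claim.

2. Let $\cL$ be the direct sum of the model operators over all $j\ge J$ and all orbits in $\mathcal O$. It acts on families $v=(v_\iota)$, and $\|\cL^{-1}\|\le M$. Let $\cL'$ be the corresponding sum of the operators $\cL^{t_j}$.

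Choose $R_1$ so that $\phi_{jh}(\kappa_h(t_j\,\cdot))$ is supported in $E_h^{R_1}$. Choose $R_2>R_1$ so that, for small $t$, the maps $\Omega^0$, $\Omega^t$ and their inverses take the sets $E^{R_1}$ into the interiors of the sets $E^{R_2}$. Let $\zeta$ multiply the component $\iota$ by $\zeta_h^{R_2}$. For large $J$, Lemma~\ref{lScale} shows that $r(v)=\zeta(\cL'-\cL)v$ satisfies
\begin{equation}\label{rem}
\|r(v)^0\|\le\eps\|v\|,\qquad \|r(v)'\|\le\eps\|v\|+C\|\mathcal Av\| .
\end{equation}
It is essential that $C$ does not depend on $R_2$, and hence not on $\eps$.

3. \emph{A priori estimate.} For $u\in X$, put $v_\iota=U_\iota(\phi_\iota u)$. Then $\|\Sigma u\|\le C\|v\|$ and $\|v\|\le C\|u\|$ by Lemma~\ref{lMult}. The components of $\cL v$ and $\cL'v$ are supported in the sets $E^{R_2}$. Therefore, by \eqref{Lt},
\[
(\cL v)_\iota=U_\iota(\widetilde\bL\Phi u)_\iota-r(v)_\iota .
\]
The interior components, together with \eqref{com1} and \eqref{rem}, give $\|\mathcal Av\|\le C(\|\bL^1u\|+\eps\|u\|)$. The boundary components then give the same bound for $\|\cL v\|$. Thus
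\[
\|\Sigma u\|\le CM\|\cL v\|\le C(\|\bL^1u\|+\eps\|u\|).
\]
Since $1-\Sigma\in C_0^\infty(\overline Q\setminus\K)$, assertion 2 of Lemma~\ref{lAway} estimates $(1-\Sigma)u$. For small $\eps$ we obtain
\[
\|u\|\le C_\eps\|\bL^1u\|+\|Tu\|
\]
with a compact operator $T$. So $\bL^1$ has finite-dimensional kernel and closed range.

4. \emph{Right regularizer.} For $f\in Y$, put
\[
v=\cL^{-1}\big(U_\iota(\phi_\iota f)\big),\qquad
w_\iota=U_\iota^{-1}(\zeta v)_\iota,\qquad
\mathbf R_1f=\sum_\iota\phi_\iota w_\iota .
\]
Then $\|v\|+\|w\|\le C\|f\|$ and $\|\mathcal Av\|\le C\|f^0\|$. By the choice of $R_2$, on $E_h^{R_1}$ we have
\[
U_\iota(\widetilde\bL w)_\iota=(\cL'v)_\iota=U_\iota(\phi_\iota f)+r(v)_\iota .
\]
Hence \eqref{com2}, \eqref{rem}, and Lemma~\ref{lMult} give $\bL^1\mathbf R_1f=\Sigma f+Sf$, where
\[
\|(Sf)^0\|\le C_2\eps\|f\|,\qquad \|(Sf)'\|\le C_2\eps\|f\|+C_2\|f^0\|,
\]
and $C_2\ge1$ does not depend on $\eps$. In the equivalent norm $4C_2\|f^0\|+\|f'\|$, the norm of $S$ is at most $(4C_2^2+C_2)\eps+1/4$. So $I+S$ is invertible for small $\eps$.

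Take $P$ from Lemma~\ref{lAway} with $\eta=1-\Sigma$. Then
\[
\bL^1(\mathbf R_1+P)(I+S)^{-1}\equiv I .
\]
The range of $\bL^1$ therefore has finite codimension, and $\bL^1$ is Fredholm.
\end{proof}

\section{Free Actions}\label{s6}

\subsection{}
We call the action \emph{free} if, for each $\nu$, no element of $G_\nu$ other than the identity has a fixed point.

\begin{theorem}\label{tFree}
Let Conditions \ref{c1}--\ref{c4} hold, and let the action be free. Then $\bL$ is Fredholm if and only if $\cL_g$ is an isomorphism for each $g\in\K$.
\end{theorem}
\begin{proof}
By Theorem~\ref{tMain}, we need only show that the inverses $\cL_g^{-1}$, if they all exist, are uniformly bounded. For a nonzero $v\in\mathcal X_g$, put $q(v)=\|\cL_gv\|/\|v\|$. By the support of $v$ we mean $\{h:v_h\ne0\}$.

1. Take $F$ and $\lambda_z$ from Condition~\ref{c3am}, with $\eps^2$ in place of $\eps$. For points $p,h$ of one orbit, put
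\[
\varphi_p(h)=\Big(\sum_{\gamma:\ \gamma p=h}\lambda_h(\gamma)\Big)^{1/2}.
\]
Then $\sum_p\varphi_p(h)^2=1$ and $\sum_p|\varphi_p(\sigma_eh)-\varphi_p(h)|^2\le\eps^2$. By \eqref{model},
\[
\sum_p\|\varphi_pv\|^2=\|v\|^2,\qquad
\Big(\sum_p\|\cL_g(\varphi_pv)\|^2\Big)^{1/2}\le\|\cL_gv\|+C\eps\|v\| .
\]
So $\varphi_pv\ne0$ and $q(\varphi_pv)\le q(v)+C\eps$ for some $p$.

Consequently, for each $j$ there is a number $N_j$ with the following property. Any nonzero $v$ can be replaced by a nonzero $v'$ with $\supp v'\subset\supp v$ and $q(v')\le q(v)+2^{-j}$, such that any two points of $\supp v'$ are linked by a composition of at most $N_j$ maps $\sigma_e^{\pm1}$.

2. Suppose that the inverses are not uniformly bounded. For each $N$, choose a vector $v$, on some orbit, with $q(v)\le2^{-N}$. Apply part~1 successively with $j=N,N-1,\dots,1$. We obtain vectors $v^{N,j}$ with nested supports and $q(v^{N,j})\le2^{1-j}$. Take $g_N\in\supp v^{N,1}$. Passing to a subsequence, we may assume that $g_N\to g$.

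Fix $j$. There is a finite set $F\subset G$, independent of $N$, such that $v=v^{N,j}$ and $\cL_{g_N}v$ are supported in $\{\gamma g_N:\gamma\in F\}$. Since the action is free, both orbits $\mathcal O(g_N)$ and $\mathcal O(g)$ are parametrized bijectively by the elements $\gamma\in G$ defined at $g$.

3. For $\gamma\in F$, choose linear maps $\Lambda_\gamma$ that take $\Theta_{\gamma g}$ onto $\Theta_{\gamma g_N}$, respect the sides, and tend to $I$ as $N\to\infty$. The differentials of the charts $\kappa_{\gamma g}$ provide such maps. A dihedral angle is invariant under translations along its edge, so we can redefine $\Lambda_\gamma$ on the edge to obtain
\[
\Lambda_\gamma=d\gamma(g_N)\,\Lambda_{\mathrm{id}}\,(d\gamma(g))^{-1}\quad\text{on }\mathcal P_{\gamma g}.
\]
If $\gamma,\sigma_e\gamma\in F$, then the map $\Omega=\Lambda_{\sigma_e\gamma}^{-1}\,d\omega_{is}(\gamma g_N)\,\Lambda_\gamma$ tends to $\Omega^0=d\omega_{is}(\gamma g)$. By the chain rule, it coincides with $\Omega^0$ on $\mathcal P_{\gamma g}$. Hence Lemma~\ref{lPert} applies with $V=\R^n$, $W=W_{\gamma g}$, and $\delta=o(1)$.

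Define $w\in\mathcal X_g$ by $w_{\gamma g}=v_{\gamma g_N}\circ\Lambda_\gamma$ for $\gamma\in F$, the other components being zero. Then $\|w\|\asymp\|v\|$. Comparing first the interior and then the boundary components, we get
\begin{gather*}
\|\mathcal Aw\|\le C\|\cL_{g_N}v\|+o(1)\|v\|,\\
\|\cL_gw\|\le C\|\cL_{g_N}v\|+C\|\mathcal Aw\|+o(1)\|v\|
\end{gather*}
as $N\to\infty$, with $C$ independent of $j$. Thus $q(w)\le C2^{-j}+o(1)$. Since $j$ is arbitrary, $\cL_g$ is not an isomorphism. This is a contradiction.
\end{proof}

\begin{corollary}\label{c3}
Let $n=3$, let Conditions \ref{c1}, \ref{c2}, and \ref{c4} hold, and let the action be free. Then $\bL$ is Fredholm if and only if every $\cL_g$ is an isomorphism.
\end{corollary}
\begin{proof}
The edges are circles. By H\"older's theorem \cite[Theorem 6.10]{Ghys}, a group acting freely on a circle is abelian. So Condition~\ref{c3am} holds.
\end{proof}

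\subsection{}
We now compare these results with \cite{GS}. There $\K$ is denoted by $\mathcal K_1$, and $\cL_g(\omega)$, $\omega\in S^{n-3}$, denotes the operator in plane angles obtained from $\cL_g$ by the Fourier transform along the edge.

\begin{corollary}\label{cGS}
Let Conditions 1.1--1.4 and 4.1 of \cite{GS} hold, with the weight placed on $\mathcal K_1$. Then $\bL$ is Fredholm if and only if $\cL_g(\omega)$ is an isomorphism for all $g\in\mathcal K_1$ and $\omega\in S^{n-3}$.
\end{corollary}
\begin{proof}
Our Conditions \ref{c1}, \ref{c2}, and \ref{c4} hold. In the coordinates of \cite[Condition 1.4]{GS}, each $\sigma_e$ is the identity. So the fixed point set of any $\gamma\in G_\nu$ is open and closed in $\K_\nu$, and the action is free. Since the orbits are finite, the groups $G_\nu$ are finite. It remains to apply Theorem~\ref{tFree} and \cite[Theorem 2.2]{GS}, which states that $\cL_g$ is an isomorphism if and only if all $\cL_g(\omega)$ are.
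\end{proof}

\begin{remark}
Theorem 5.1 of \cite{GS} also admits a weight on manifolds $\mathcal K_2\subset\bigcup\Gamma_i$ at which the local model operators are invertible. This case of their theorem follows as well. Add $\mathcal K_2$ to $\K$, but keep $\mathcal E$ unchanged, so that the terms landing on $\mathcal K_2$ stay in $\bB^2$. The proofs above show that $\bL^1$ is Fredholm, and $\bB^2$ is bounded by \cite[Lemma 4.6]{GS}. The proof of Lemma~\ref{lFar} then applies with $\eta_0$ equal to $0$ near $\mathcal K_1$ and to $1$ outside a small neighborhood of $\mathcal K_1$. We claim no converse in this case.
\end{remark}

\section{Examples. The Role of Amenability}\label{s7}

\subsection{}
In this section $m=1$, $l=0$, and $a=1$. Let $\Theta=\{(r,\varphi,z):r>0,\ 0<\varphi<d,\ z\in\R^{n-2}\}$, where $0<d<2\pi$.

\begin{lemma}\label{lLap}
Let $\mathsf M$ be a bounded operator on a separable Hilbert space $H$. The operator
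\[
v\mapsto\big\{-\Delta v,\ v|_{\varphi=0}-\mathsf Mv|_{\varphi=d/2},\ v|_{\varphi=d}\big\}
\]
from $H_1^2(\Theta;H)$ to the corresponding space of right-hand sides is an isomorphism if and only if the spectrum of $\mathsf M$ does not meet $[2,\infty)$.
\end{lemma}
\begin{proof}
Put $\tau=\ln r$ and $\mathfrak H=L_2(\R_\tau\times\R^{n-2}_z)$. Then
\[
-r^2\Delta=-\partial_\varphi^2+\mathcal H,\qquad \mathcal H=-\partial_\tau^2-e^{2\tau}\Delta_z .
\]
The Fourier transform $z\to\eta$ turns $\mathcal H$ into $-\partial_\tau^2+V$, where $V=e^{2\tau}|\eta|^2$. So $\mathcal H$ is self-adjoint and nonnegative in $\mathfrak H$. Its spectrum is $[0,\infty)$, because $V\to0$ as $\tau\to-\infty$.

Integration by parts gives
\[
\|-w''+Vw\|^2=\|w''\|^2+\|Vw\|^2+2\|V^{1/2}w'\|^2-4\|V^{1/2}w\|^2,
\]
and $4\|V^{1/2}w\|^2\le\frac12\|Vw\|^2+8\|w\|^2$. Hence the graph norm of $\mathcal H$ controls all derivatives of order at most two formed from $\partial_\tau$ and $r\nabla_z$. By the theorems on intermediate derivatives and traces \cite[Chap.~1, Secs.~2, 3]{LM},
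\[
H_1^2(\Theta)=W^2(0,d;\mathfrak H)\cap L_2(0,d;D(\mathcal H)),
\]
and the trace space on each half-plane $\varphi=\mathrm{const}$ is $Z=D((I+\mathcal H)^{3/4})$. Multiplication by $r^2$ identifies $H_1^0(\Theta)$ with $L_2(0,d;\mathfrak H)$.

Expansion in a sine series shows that the Dirichlet problem is an isomorphism. Its solution with the data $\{0,\psi,0\}$ is
\[
\frac{\sinh((d-\varphi)\sqrt{\mathcal H})}{\sinh(d\sqrt{\mathcal H})}\,\psi .
\]
The trace of this solution at $\varphi=d/2$ is $\mathcal T\psi$, where $\mathcal T=(2\cosh(d\sqrt{\mathcal H}/2))^{-1}$. The operator $\mathcal T$ is self-adjoint in $Z$, with spectrum $[0,1/2]$.

The nonlocal problem is therefore an isomorphism if and only if $I-\mathsf M\otimes\mathcal T$ is invertible. By the spectral theorem, this means that $I-t\mathsf M$ is invertible for all $t\in[0,1/2]$.
\end{proof}

Let $D$ be an open triangle whose closure lies in the open positive quadrant. Let its vertices be $P_0,P_1,P_2$, with the angle $d$ at $P_0$ and a right angle at $P_1$. For $q\ge2$, consider the domains
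\begin{gather*}
Q_1=\{(x',x'')\in\R\times\R^q:\ (x',|x''|)\in D\},\\
Q_4=\{(x',x'')\in\R^4\times\R^q:\ (|x'|,|x''|)\in D\}.
\end{gather*}
In either domain, let $\Gamma_1$ be the face over $P_0P_1$, and let $\K_0$ be the edge over $P_0$.

Let $\omega$ rotate the point $(|x'|,|x''|)$ about $P_0$ through the angle $d/2$ into $D$, keeping the directions of $x'$ and $x''$. The bisector at $P_0$ is longer than $P_0P_1$, so $\omega$ maps $\overline{\Gamma_1}\setminus\K_0$ into the domain. Let $\beta$ be a smooth function of $(|x'|,|x''|)$ equal to $1$ near $P_0$ and to $0$ near $P_1$.

We take $A=-\Delta$, impose the Dirichlet condition on the other two faces, and put a nonlocal condition on $\Gamma_1$. In both cases below, Conditions \ref{c1}, \ref{c2}, and \ref{c4} hold. At the two edges other than $\K_0$, the model operators are uniformly invertible by Lemma~\ref{lLap} with $\mathsf M=0$.

\begin{example}
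Let $Q=Q_1$ and $q=2$, so that $n=3$. Let $\vartheta$ be the polar angle of $x''$, and let $R_\alpha$ rotate $x''$ through the angle $\alpha$. Consider the condition
\[
u(x)-\beta(x)\,b(\vartheta)\,u(R_\alpha\omega(x))=f_1(x),\qquad x\in\Gamma_1,
\]
where $b$ is a smooth complex function on the circle without zeros.

If $\alpha=0$, then Theorem~\ref{tFree} and Lemma~\ref{lLap} show that the problem is Fredholm if and only if $b$ takes no value in $[2,\infty)$.

If $\alpha/\pi$ is irrational, then each orbit in $\K_0$ is dense. The model operator is that of Lemma~\ref{lLap}, with $H=\ell_2(\mathbb Z)$ and $(\mathsf Mv)_j=b(\vartheta+j\alpha)v_{j+1}$. Conjugation by diagonal unitary operators shows that the spectrum of $\mathsf M$ is invariant under rotations. By Weyl's equidistribution theorem, its spectral radius is the geometric mean of $|b|$. By Theorem~\ref{tMain}, the problem is Fredholm if and only if
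\[
\frac1{2\pi}\int_0^{2\pi}\ln|b(\vartheta)|\,d\vartheta<\ln2 .
\]
\end{example}

\subsection{}
Finally, we show that Condition~\ref{c3am} cannot be removed from Theorems~\ref{tMain} and~\ref{tFree}.

\begin{theorem}\label{tCounter}
For each $n\ge6$ there is a problem \eqref{problem} for the Laplace operator which satisfies Conditions \ref{c1}, \ref{c2}, and \ref{c4} and has the following properties:
\begin{enumerate}
\item the action on $\K$ is free and isometric;
\item all $\cL_g$ are isomorphisms, and $\sup_g\|\cL_g^{-1}\|<\infty$;
\item the operator $\bL$ is not Fredholm.
\end{enumerate}
\end{theorem}
\begin{proof}
1. Let $Q=Q_4$ and $q=n-4$. Identify $\R^4$ with the quaternions. Choose unit quaternions $\gamma_1,\gamma_2$ that generate a free group $F_2$ of rank two, and put $\gamma_3=\gamma_1^{-1}$, $\gamma_4=\gamma_2^{-1}$. Let $F_2$ act on $x'$ by left multiplication. This action is free and isometric on $\K_0$ and commutes with $\omega$. Impose the condition
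\[
u(x)-\frac{\beta(x)}2\sum_{s=1}^4u(\gamma_s\omega(x))=f_1(x),\qquad x\in\Gamma_1 .
\]

2. For $g\in\K_0$, identify $\Theta_{\gamma g}$ with $\Theta_g$ by the isometry $\gamma\in F_2$. Then $\cL_g$ becomes the operator of Lemma~\ref{lLap}, with
\[
H=\ell_2(F_2),\qquad (\mathsf Mv)_\gamma=\frac12\sum_{s=1}^4v_{\gamma_s\gamma}.
\]
This operator does not depend on $g$. The adjacency operator of the $4$-regular tree has norm $2\sqrt3$ \cite{Kesten}. Hence $\|\mathsf M\|=\sqrt3<2$, which proves property~2.

3. Right multiplications of $x'$ by unit quaternions commute with $\bL$. Averaging over them defines bounded projections in $X$ and $Y$, which also commute with $\bL$. Their ranges consist of the functions of $(|x'|,x'')$. If $\bL$ were Fredholm, its restriction to these ranges would be Fredholm too.

This restriction is the problem in $Q_1\subset\R^{n-3}$ for the operator $-\Delta-(3/x')\partial_{x'}$, with the condition $u-2\beta\,u\circ\omega=f_1$ on $\Gamma_1$. Its model operator on $\K_0$ is that of Lemma~\ref{lLap} with $H=\mathbb C$ and $\mathsf M=2$, and so is not an isomorphism. By Theorem~\ref{tNec}, the restriction is not Fredholm.
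\end{proof}

Thus, for free actions, the criterion needs no assumption on the groups if $n=3$ and needs one if $n\ge6$. The cases $n=4$ and $n=5$ are not decided here.

\end{document}
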